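\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\homeo{\mathrm{Homeo}}
\def\til{\widetilde}

\title{Planar groups, rays, and difference quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of Calegari's theorem that orientation-preserving
$C^1$ actions of $\Z\oplus\Z$ on the plane have zero Euler class. It rests on
the chain rule for difference quotients, and uses neither Brouwer's theory
nor the writhe of arcs. We also give a short proof of his theorem that a group
of orientation-preserving $C^1$ diffeomorphisms of the plane with a bounded
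orbit is circularly-orderable. This proof orders the translates of one ray,
and uses neither prime ends nor mapping class groups.
\end{abstract}

\maketitle

\section{Introduction}

How closely must a group acting on the plane resemble a group acting on the
circle? Calegari \cite{Cal04} showed that one derivative forces a resemblance
in two situations. A group with a bounded orbit can be circularly ordered, and
the group $\Z\oplus\Z$ has vanishing Euler class, just as it would on the
circle.

The vanishing theorem is the hardest result of \cite{Cal04}, and the shortest
proof we know of is in Calegari's later exposition \cite{Cal09}. It has three
cases, each with its own technique. Between them they use the writhe of arcs,
a sequence of intersection numbers, passage to finite index subgroups,
Brouwer's translation theorem, and Brown's theorem on free arcs. It is
observed in \cite{Cal09} that no uniform treatment was known. Here all three
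cases come from one identity, satisfied by the argument of the difference
quotient $(f(y)-f(x))/(y-x)$.

The proof of the orderability theorem in \cite{Cal04} uses prime ends, Moore's
decomposition theorem, the Moore--Kline theorem, and hyperbolic geometry on
surfaces of infinite type. We replace these by the cyclic order of disjoint
rays in a plane.

\subsection{Statement of results}

All four theorems below are from \cite{Cal04}, whose lettering we keep. Our
main contribution is the proof of Theorem D, followed by that of Theorem B.
Theorems A and C take little extra space and are included for completeness.
No proof uses a lemma of \cite{Cal04}, or another of the four theorems.

Section 2 collects standard facts about orders, and Section 3 applies them to
rays. Let $C$ be a compact, totally disconnected subset of the open unit disk
$D$. Write $B_C$ for the group of homeomorphisms of $\overline D\setminus C$
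fixing $\partial D$ pointwise, up to homotopy rel $\partial D$. Write $B'_C$
for its quotient by the Dehn twist along $\partial D$. This is the mapping
class group of $\R^2\setminus C$, with orientation and the end at infinity
preserved.

\begin{thmA}
The group $B_C$ has a left-invariant total order, and $B'_C$ has a
left-invariant circular order.
\end{thmA}

\begin{thmB}
If a group of orientation-preserving $C^1$ diffeomorphisms of $\R^2$ has a
bounded orbit, then it has a left-invariant circular order.
\end{thmB}

Section 4 treats the Euler class, and is independent of Sections 2 and 3.

\begin{thmC}
Every integer is the Euler number of an orientation-preserving $C^\infty$
action on $\R^2$ of the fundamental group of the closed surface of genus $2$.
\end{thmC}

\begin{thmD}
Every action of $\Z\oplus\Z$ on $\R^2$ by orientation-preserving $C^1$
diffeomorphisms has zero Euler class in $H^2(\Z\oplus\Z;\Z)$.
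\end{thmD}

Apart from the definition of the Euler class and the existence of continuous
arguments, the only fact used for Theorem D is that a circle homeomorphism has
an invariant probability measure.

\subsection{Earlier work}

The argument of the difference quotient is the linking function of surface
dynamics; see Gambaudo--Ghys \cite{GG}. B\'eguin, Le Calvez, Firmo and
Miernowski \cite{BLFM} use it to find common fixed points of commuting maps,
and they compare it with rotation at infinity, as we do in
Lemma~\ref{linking}. Its extension over the blown-up diagonal is a standard
device. The angle of the displacement $f(x)-x$ is also classical; Le Roux
\cite{LeRoux} uses a related index for free planar actions. Our three steps
for Theorem D correspond to Calegari's three cases, and he already exploits the
fact that a distant fixed point does not link a given loop.

For Theorem B we take three ideas from \cite{Cal04}: lifting maps so as to fix
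a preimage of $\infty$, ordering rays at infinity (done there for polynomial
maps), and applying Thurston stability to a stabilizer. For the last, see also
Mann \cite{Mann}. What we add is a way to order rays that may cross infinitely
often. The proof of Theorem A is a topological form of Thurston's method
\cite{SW}; see \cite{FHT} for surfaces of infinite type, and \cite{CC} for
circle actions obtained from the cover associated to the end at infinity.
The example for Theorem C is Calegari's, which builds on one of Bestvina.

\section{Orders and stabilizers}

Nothing in this section is new. No countability is assumed.

\subsection{Ordering a group by an action}

A \emph{circular order} on a set gives a sign to each triple of distinct
elements, so that any four or fewer elements can be placed on the oriented
circle with these signs. Deleting one element leaves a totally ordered set.
A group is \emph{left-orderable}, or \emph{circularly-orderable}, if it has a
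left-invariant total, or circular, order.

\begin{lem}\label{orders}
Let $G$ act on a set $\Lambda$.
\begin{enumerate}
\item If the action is faithful and preserves a total order, then $G$ is
left-orderable.
\item If the action preserves a circular order, and some point has
left-orderable stabilizer, then $G$ is circularly-orderable.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), well-order $\Lambda$ and compare two elements of $G$ by their values
at the first point where they differ. For (2), let $H$ be the stabilizer of
$\lambda$. Translating a left-invariant order on $H$ gives a well-defined order
on each coset $gH$. In the circularly ordered orbit of $\lambda$, replace each
point $g\lambda$ by the ordered set $gH$. The resulting circular order on $G$ is
left-invariant.
\end{proof}

\subsection{The stabilizer of a tangent direction}

We quote two results.

\begin{thm}[Thurston \cite{Th}]
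A nontrivial finitely generated group of germs of $C^1$ diffeomorphisms of
$(\R^2,0)$, all with derivative the identity at $0$, surjects onto $\Z$.
\end{thm}

\begin{thm}[Burns--Hale \cite{BH}]
A group is left-orderable if each of its nontrivial finitely generated
subgroups surjects onto $\Z$.
\end{thm}

\begin{lem}\label{stabilizer}
A group of orientation-preserving $C^1$ diffeomorphisms of $\R^2$ that fixes a
point $z$ and an oriented tangent direction at $z$ is left-orderable.
\end{lem}

\begin{proof}
Let $H$ be a nontrivial finitely generated subgroup. It suffices to map $H$
onto $\Z$. In a suitable basis, the derivatives at $z$ are upper triangular
with positive diagonal. If they are not all the identity, then the logarithm of
a diagonal entry, or failing that the off-diagonal entry, is a nonzero
homomorphism $H\to\R$. Its image is free abelian, and we are done.

Otherwise, let $W\ne\R^2$ be the interior of the fixed set of $H$. Put $w=z$ if
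$z\notin W$, and let $w$ be any frontier point of $W$ if $z\in W$. Then $H$
fixes $w$ with derivative the identity. Since $w\notin W$, some generator has a
nontrivial germ at $w$, so Thurston's theorem applies.
\end{proof}

\section{Rays and bounded orbits}

\subsection{The circular order on rays}\label{raysection}

Let $P$ be an oriented surface homeomorphic to the plane. We recall that every
noncompact simply connected surface without boundary is a plane. A \emph{ray}
is a properly embedded copy of $[0,\infty)$ in $P$. Two rays \emph{meet at
infinity} if their intersection is noncompact. Otherwise they have disjoint
tails.

Rays with pairwise disjoint tails are circularly ordered, as are the edges at a
vertex of a planar graph; the vertex here is the point at infinity of $P$. This
standard consequence of the Schoenflies theorem has the following concrete
form. Join tails of $b$ and $c$ by an arc to get a properly embedded line,
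oriented from $b$ to $c$. The sign of $(a,b,c)$ records which side of the line
contains a tail of $a$. Orientation-preserving homeomorphisms preserve
these signs.

\begin{lem}\label{rays}
Let $G$ act on $P$ by orientation-preserving homeomorphisms, and let $R$ be a
$G$-invariant set of rays. Let $\sim$ be the equivalence relation on $R$
generated by meeting at infinity. Then $R/{\sim}$ has a $G$-invariant circular
order.
\end{lem}

\begin{proof}
Inequivalent rays have disjoint tails, so any set of representatives is
circularly ordered. We check that the sign of a triple $(a,b,c)$ of
inequivalent rays is unchanged when $a$ is replaced by an equivalent ray $a'$.
We may assume that $a'$ meets $a$ at infinity. Both $a$ and $a'$ have tails
missing the line formed from $b$ and $c$. These tails intersect, so they lie on
the same side of it.
\end{proof}

\subsection{Ordering braids}

\begin{thmA}
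The group $B_C$ has a left-invariant total order, and $B'_C$ has a
left-invariant circular order.
\end{thmA}

\begin{proof}
Extend homeomorphisms by the identity over $E=\R^2\setminus D$. Let
$P\to\R^2\setminus C$ be the universal cover, based over a point of
$\partial D$. Let $\pi$ be the fundamental group, which is free, and let
$t\in\pi$ be the class of $\partial D$. Since $\overline D\setminus C$ is
aspherical, a homeomorphism $h$ fixing $\partial D$ and inducing $h_*=\mathrm{id}$
on $\pi$ is homotopic to the identity rel $\partial D$. Thus $B_C$ acts
faithfully on $\pi$.

The radial ray in $E$ from the basepoint lifts to disjoint rays $ar_0$, one for
each $a\in\pi$. The based lift $\til h$ of $h$ sends $ar_0$ to $h_*(a)r_0$.
So $B_C$ preserves a circular order on $\pi$, and hence a total order on
$\pi\setminus\{1\}$. By Lemma~\ref{orders}(1), it is left-orderable.

If $\pi=\langle t\rangle$, then $B_C$ is trivial, so assume otherwise. The
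components of the preimage of $E$ are closed half-planes $aE_0$, indexed by the
cosets $a\langle t\rangle$. As $t$ winds once around a point of $C$, it is not
a proper power, so $\langle t\rangle$ is malnormal in the free group $\pi$.
Hence $\langle t\rangle$ freely permutes the half-planes other than $E_0$.

In the open annulus $P/\langle t\rangle$, the image of $E_0$ is a copy of $E$.
Filling in its puncture gives a plane, in which the other half-planes form a
nonempty family $\Lambda$ of disjoint closed half-planes. Order $\Lambda$
circularly by choosing a ray in each member. The choices do not matter, because
a half-plane has one end, and so eventually lies on one side of any line that
meets it in a compact set. Each $\til h$ commutes with $t$, so it descends to
this plane. Therefore the action of $B_C$ on $\Lambda$ preserves the order.

The boundary Dehn twist $T$, with suitable sign, acts on $\pi$ as conjugation by
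$t$. So it sends $aE_0$ to $taE_0$, and the action on $\Lambda$ factors through
$B'_C$. Fix a half-plane $E_1\ne E_0$. Since $\langle T\rangle$ acts simply
transitively on the $\langle t\rangle$-orbit of $E_1$, an element of $B'_C$
preserving that orbit has exactly one preimage in $B_C$ preserving $E_1$. Thus a
point stabilizer of $B'_C$ on $\Lambda$ embeds in $B_C$, and
Lemma~\ref{orders}(2) applies.
\end{proof}

\subsection{Ordering a group with a bounded orbit}

\begin{thmB}
If a group of orientation-preserving $C^1$ diffeomorphisms of $\R^2$ has a
bounded orbit, then it has a left-invariant circular order.
\end{thmB}

\begin{proof}
Call the group $G$, and let $K$ be the closure of a bounded orbit. Let $\Omega$
be the component of $S^2\setminus K$ containing $\infty$, where
$S^2=\R^2\cup\{\infty\}$. The universal cover $P$ of $\Omega$ is a plane. Choose
a point of $P$ over $\infty$. The lifts fixing this point define an
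orientation-preserving action of $G$ on $P$.

Choose $z\in K$ of largest norm, and a unit vector $u$ with $z=|z|u$. The path
$r(t)=z+e^{-t}u$, for $t\ge0$, is properly embedded in $\Omega$, so it lifts to
a ray $\til r$ in $P$. Let $R$ be the $G$-orbit of $\til r$. For $g\in G$, the
ray $g\til r$ projects to
\[
g(r(t))=g(z)+e^{-t}Dg_z(u)+o(e^{-t}).
\]
If $g\til r$ and $h\til r$ meet at infinity, then $g(r(s_k))=h(r(t_k))$ for some
$s_k,t_k\to\infty$. It follows that $g(z)=h(z)$, and that $Dg_z(u)$ and
$Dh_z(u)$ point in the same direction. The same then holds whenever
$g\til r\sim h\til r$.

So the stabilizer of the class of $\til r$ fixes $z$ and the direction of $u$.
It is left-orderable by Lemma~\ref{stabilizer}. Since $G$ preserves a circular
order on $R/{\sim}$ by Lemma~\ref{rays}, the theorem follows from
Lemma~\ref{orders}(2).
\end{proof}

\section{The Euler class and difference quotients}

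Identify $\R^2$ with $\C$, and measure angles in full turns. Thus two continuous
arguments of a nonvanishing function on a connected space differ by an integer.

\subsection{The Euler number}

We use the definition in \cite[\S4.1]{Cal04} and \cite[\S2.2]{Cal09}. The germ at
$\infty$ of an element of $\homeo^+(\R^2)$ lifts to the universal cover of a
punctured neighborhood of $\infty$. The lifts form a central extension of the
group of germs by $\Z$, and the class of this extension pulls back to the Euler
class.

Choosing a lift of $f$ amounts to choosing a continuous argument $a(y)$ of
$f(y)/y$ near $\infty$: the lift adds $a(y)$ to the angular coordinate. Suppose
that the germs of $f$ and $g$ commute, and let $b$ be such an argument for $g$.
The commutator of the two lifts is then the deck translation by the integer
\begin{equation}\label{euler}
e(f,g)=a(gy)+b(y)-b(fy)-a(y).
\end{equation}
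If $f$ and $g$ generate an action of $\Z\oplus\Z$, this integer is its Euler
number, and it vanishes exactly when the Euler class does.

\subsection{Actions in genus two}

\begin{thmC}
Every integer is the Euler number of an orientation-preserving $C^\infty$
action on $\R^2$ of the fundamental group of the closed surface of genus $2$.
\end{thmC}

\begin{proof}
Fix $n\in\Z$ and a smooth function $\varphi$ with $\varphi(s)=0$ for $s\le1$ and
$\varphi(s)=\log_2s$ for $s\ge2$. Put
\[
f(y)=y\exp\bigl(2\pi i n\varphi(|y|)\bigr),\qquad g(y)=2y,\qquad k(y)=y+10.
\]
The commutator $c=fgf^{-1}g^{-1}$ is supported in $|y|\le4$. So
$h=\prod_{j\ge0}k^jck^{-j}$ is a diffeomorphism, and $[h,k]=c=[f,g]$. This
defines an action of the genus $2$ group. Both pairs commute near $\infty$, so
with a suitable orientation its Euler number is $e(f,g)-e(h,k)$. Taking
$a=n\log_2|y|$ and $b=0$ in \eqref{euler} gives $e(f,g)=n$. The maps $h$ and $k$
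preserve the germ of the negative real axis. Taking arguments that vanish there
gives $e(h,k)=0$.
\end{proof}

\subsection{The linking function}

Let $X=\{(x,y)\in\C^2:x\ne y\}$, on which homeomorphisms of the plane act
diagonally. For $f\in\homeo^+(\R^2)$, set
\[
q_f(x,y)=\frac{f(y)-f(x)}{y-x}.
\]
The group $\pi_1(X)$ is generated by a loop in which $y$ circles $x$. As $f$
preserves orientation, $q_f$ has winding number zero on this loop. So $q_f$ has a
continuous argument $A\colon X\to\R$, which we call a \emph{linking function}
of $f$.

\begin{lem}\label{linking}
Let $f,g\in\homeo^+(\R^2)$ commute, with linking functions $A$ and $B$. Then
\begin{enumerate}
\item $A(x,y)=A(y,x)$;
\item for any $x$ and $x'$, we have $A(x,y)-A(x',y)\to0$ as $y\to\infty$;
\item with $e=e(f,g)$, we have on $X$ the identity
\begin{equation}\tag{$*$}\label{key}
A\circ g-A=B\circ f-B+e.
\end{equation}
\end{enumerate}
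\end{lem}

\begin{proof}
The difference $A(x,y)-A(y,x)$ is a constant integer. It changes sign when $x$
and $y$ are exchanged, which proves (1).

As $y\to\infty$, the ratio of $q_f(x,y)$ to $f(y)/y$ tends to $1$, uniformly for
$x$ in any disk. So we can choose the argument $a$ of $f(y)/y$ such that
$A(x,y)-a(y)\to0$ for every $x$. This proves (2). Choose $b$ likewise for $B$.

By the chain rule $q_{fg}=(q_f\circ g)\,q_g$, both $A\circ g+B$ and $B\circ f+A$
are arguments of $q_{fg}=q_{gf}$. So their difference is a constant integer.
Evaluating it at $(0,y)$ and letting $y\to\infty$ identifies this integer with
\eqref{euler}.
\end{proof}

\subsection{Commuting diffeomorphisms}

\begin{thmD}
Every action of $\Z\oplus\Z$ on $\R^2$ by orientation-preserving $C^1$
diffeomorphisms has zero Euler class in $H^2(\Z\oplus\Z;\Z)$.
\end{thmD}

\begin{proof}
Let $f,g$ be the generators, with linking functions $A,B$, and suppose that
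$e=e(f,g)\ne0$.

\smallskip
\emph{Step 1: $f$ has a fixed point.}
If not, then $f(x)-x$ has a continuous argument $\theta\colon\C\to\R$. Since $f$
and $g$ commute, up to additive constants
\[
A(x,fx)=\theta(fx)-\theta(x),\qquad B(x,fx)=\theta(gx)-\theta(x).
\]
At the point $(x,fx)$, both $A\circ g-A$ and $B\circ f-B$ therefore equal
\[
\theta(fgx)-\theta(fx)-\theta(gx)+\theta(x).
\]
Then \eqref{key} gives $e=0$, a contradiction.

Let $p$ be a fixed point of $f$. Each point $p_n=g^n(p)$ is also fixed by $f$.

\smallskip
\emph{Step 2: $p_n\to\infty$ as $n\to\pm\infty$.}
Use coordinates $(x,r,u)$ on $X$, where $y=x+ru$ with $r>0$ and $|u|=1$. The
function
\[
q_f(x,x+ru)=\frac1u\int_0^1Df_{x+sru}(u)\,ds
\]
extends continuously, without zeros, to $r=0$, and so does $q_g$. Hence $A$, $B$
and the actions of $f$ and $g$ extend continuously to $r=0$. This boundary is
the bundle of tangent directions of the plane, on which $f$ and $g$ act by their
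derivatives. By continuity, \eqref{key} holds there.

Let $\mu$ be an $f$-invariant probability measure on the circle of directions at
$p$. Then $\mu_n=g^n_*\mu$ is an $f$-invariant probability measure on the circle
at $p_n$. Integrating \eqref{key} against $\mu_n$ cancels the terms in $B$, and
leaves
\[
\int A\,d\mu_{n+1}-\int A\,d\mu_n=e.
\]
So $|\int A\,d\mu_n|\to\infty$ as $n\to\pm\infty$. But $A$ is bounded on the
directions based in any compact set. Hence $p_n\to\infty$, and in particular the
$p_n$ are distinct.

\smallskip
\emph{Step 3: the contradiction.}
At a pair of fixed points of $f$, the terms in $B$ cancel again, and \eqref{key}
reads
\[
A(p_{i+1},p_{j+1})=A(p_i,p_j)+e\qquad(i\ne j).
\]
A difference of two such values of $A$ is therefore unchanged by a common shift
of the indices. For $n\ge1$ we obtain
\begin{align*}
e&=A(p_1,p_{n+1})-A(p_0,p_n)\\
&=\bigl[A(p_1,p_{n+1})-A(p_0,p_{n+1})\bigr]
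  +\bigl[A(p_0,p_{n+1})-A(p_0,p_n)\bigr]\\
&=\bigl[A(p_1,p_{n+1})-A(p_0,p_{n+1})\bigr]
  +\bigl[A(p_{-n},p_1)-A(p_{-n},p_0)\bigr].
\end{align*}
As $n\to\infty$, both $p_{n+1}$ and $p_{-n}$ tend to infinity. By
Lemma~\ref{linking}(1) and (2), both brackets in the last line tend to zero.
Thus $e=0$.
\end{proof}

\begin{rmk}
Differentiability enters only in Step 2, and it is needed there. The commuting
homeomorphisms $f(y)=y\exp(2\pi i\log_2|y|)$, with $f(0)=0$, and $g(y)=2y$ form a
version of Bestvina's example, with $e(f,g)=1$. The points $p_n=2^n$ are fixed by
$f$, but they tend to infinity in only one direction. In the other they converge
to the origin, where $f$ is not differentiable.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BLFM}
F. B\'eguin, P. Le Calvez, S. Firmo and T. Miernowski,
\emph{Des points fixes communs pour des diff\'eomorphismes de $\mathbb S^2$ qui
commutent et pr\'eservent une mesure de probabilit\'e}, arXiv:1107.0817.

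\bibitem{BH}
R. G. Burns and V. W. D. Hale,
\emph{A note on group rings of certain torsion-free groups},
Canad. Math. Bull. \textbf{15} (1972), 441--445.

\bibitem{Cal04}
D. Calegari,
\emph{Circular groups, planar groups, and the Euler class},
Geom. Topol. Monogr. \textbf{7} (2004), 431--491.

\bibitem{Cal09}
D. Calegari,
\emph{The Euler class of planar groups},
Contemp. Math. \textbf{498}, Amer. Math. Soc., 2009; arXiv:0810.1942.

\bibitem{CC}
D. Calegari and L. Chen,
\emph{Big mapping class groups and rigidity of the simple circle},
arXiv:1907.07903.

\bibitem{FHT}
P. Feller, D. Hubbard and H. Turner,
\emph{The Dehn twist coefficient for big and small mapping class groups},
arXiv:2308.06214.

\bibitem{GG}
J.-M. Gambaudo and \'E. Ghys,
\emph{Enlacements asymptotiques},
Topology \textbf{36} (1997), 1355--1379.

\bibitem{LeRoux}
F. Le Roux,
\emph{Free planar actions of the Klein bottle group}, arXiv:1101.3137.

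\bibitem{Mann}
K. Mann,
\emph{Bounded orbits and global fixed points for groups acting on the plane},
arXiv:1103.5060.

\bibitem{SW}
H. Short and B. Wiest,
\emph{Orderings of mapping class groups after Thurston},
Enseign. Math. \textbf{46} (2000), 279--312.

\bibitem{Th}
W. P. Thurston,
\emph{A generalization of the Reeb stability theorem},
Topology \textbf{13} (1974), 347--352.

\end{thebibliography}

\end{document}
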